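\documentclass[11pt]{amsart}

\usepackage[a4paper,margin=3.1cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Nb}{\mathcal H}
\newcommand{\Fam}{\mathcal F}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\diam}{diam}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.2em}

\title[Shapes of interior components of self-affine tiles]
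{Finitely many shapes for the interior components\\
of connected self-affine tiles in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T$ be a connected self-affine tile of finite type in the plane, for
instance a connected integral self-affine tile. We prove that the components of
the interior of $T$, and the bounded components of its complement, are affine
copies of finitely many domains. For interior components this was known for
individual tiles such as the L\'evy dragon. We also show that the closure of
each interior component is a graph-directed self-affine set, and that for an
integral tile its area is a rational multiple of the area of $T$. Akiyama,
Loridant and Thuswaldner asked whether every self-affine attractor has only
finitely many homeomorphism classes of interior components. In that generality
the answer is no: we construct a disconnected rep-tile in the plane and a
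connected rep-tile in $\R^3$ with infinitely many classes. The proof of
finiteness combines a strip-crossing argument with a rescaling of each
component at its own depth.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Let $f_1,\ldots,f_N$ be invertible affine maps of $\R^d$ that contract a common
norm, and let $T$ be their attractor, the unique nonempty compact set with
$T=\bigcup_if_i(T)$ \cite{Hutchinson}. For a word $u=u_1\cdots u_k$ over
$\{1,\ldots,N\}$ put $f_u:=f_{u_1}\circ\cdots\circ f_{u_k}$ and $T_u:=f_u(T)$.
The sets $T_u$ with $|u|=k$ are the \emph{pieces of level $k$}. The only piece
of level $0$ is $T$. We call $T$ a \emph{self-affine tile} if it has nonempty
interior and $T_1,\ldots,T_N$ have pairwise disjoint interiors. The tile is of
\emph{finite type} if its set of neighbor maps
\begin{equation}\label{eq:neighbors}
        \Nb:=\{f_u^{-1}f_v:\ |u|=|v|,\ T_u\cap T_v\ne\varnothing\}
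\end{equation}
is finite; see \cite{BandtGraf,BandtMesing}. An \emph{interior component} of
$T$ is a connected component of $\interior T$, and a \emph{hole} is a bounded
component of $\R^d\setminus T$. We prove the following.

\begin{theorem}[Finitely many shapes]\label{thm:shapes}
Let $T\subset\R^2$ be a self-affine tile of finite type that is connected or,
more generally, has finitely many connected components. There is a finite
family $\Fam$ of bounded domains such that every interior component and every
hole of $T$ is of the form $f_u(G)$, with $u$ a word and $G\in\Fam$.
\end{theorem}

In particular, the interior components fall into finitely many affine classes,
and so do their closures and their boundaries. If the maps $f_i$ are
similarities, these are similarity classes. The theorem covers every connected
integral self-affine tile in the plane, and hence the planar tiles with
consecutive collinear digit sets (Corollary~\ref{cor:integral}).

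A connected tile can have infinitely many interior components, and these have
mostly been studied one tile at a time. Bailey, Kim and Strichartz
\cite{BKS} found sixteen shapes of components in the L\'evy dragon and
conjectured that there are no others. Alster \cite{Alster} proved, by a
detailed analysis of the approximating curves, that the number of shapes in
this tile is finite. Ngai and Nguyen \cite{NgaiNguyen} described the components
of the Heighway dragon. For the tile of the canonical number system with
polynomial $x^2+4x+5$, Loridant and Thuswaldner \cite{LoridantThuswaldner} and
Bernat, Loridant and Thuswaldner \cite{BLT} described the components by
graph-directed systems and obtained finiteness up to affine maps. The general
results are topological. Luo, Rao and Tan \cite{LuoRaoTan} proved that a planar
self-similar tile with connected interior is a disc, and Ngai and Tang
\cite{NgaiTang2004,NgaiTang2005} gave conditions under which the closure of a
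component is a disc. The boundary of a connected planar self-similar tile is
connected \cite{LAT} and locally connected \cite{Tang}. Its open components are
therefore simply connected, and what remains to be understood for such tiles is
the closure and the shape of a component.

After recalling the finiteness results of \cite{Alster,BLT}, Akiyama, Loridant
and Thuswaldner \cite{ALT} asked whether every self-affine attractor has
finitely many homeomorphism classes of interior components.
Theorem~\ref{thm:shapes} gives a positive answer, in the stronger affine form,
for connected planar tiles of finite type. The next theorem shows that the
answer is negative in general, and that neither the connectedness hypothesis
nor the restriction to the plane can be removed. A \emph{rep-tile} is a
self-affine tile whose maps are similarities with a common ratio.

\begin{theorem}[Infinitely many homeomorphism classes]\label{thm:examples}
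\leavevmode
\begin{enumerate}
\item There is a rep-tile of finite type in $\R^2$ which has, for every
$k\ge0$, an interior component with first Betti number $9^k$.
\item There is a connected rep-tile of finite type in $\R^3$ which has, for
every $k\ge0$, an interior component with first Betti number $49^k$.
\end{enumerate}
\end{theorem}

We also describe the individual components. The \emph{depth} of an interior
component $C$ is the largest $k$ such that the pieces of level $k$ that meet
$\overline C$ pairwise intersect; it exists by Lemma~\ref{lem:depth}. We write
$|E|$ for the Lebesgue measure of a set $E$.

\begin{theorem}[Structure of the components]\label{thm:structure}
Let $T$ be as in Theorem~\ref{thm:shapes}, and let $C$ be an interior
component of $T$.
\begin{enumerate}
\item The set $\overline C$ is one of the attractors of a finite graph-directed
system that uses only the maps $f_1,\ldots,f_N$ and satisfies the open set
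condition.
\item The ratio $|C|/|T|$ lies in the field
$\Q(|\det f_1|,\ldots,|\det f_N|)$.
\item The numbers $\nu_k$ of interior components of depth $k$ are finite and
satisfy a linear recurrence with constant integer coefficients.
\end{enumerate}
\end{theorem}

Here is the plan of the proof. A finite union of pieces of one level has an
affine copy inside $\interior T$, and the interior of that copy is cut out by
the remaining pieces (Lemma~\ref{lem:complement}). A crossing argument in a
strip shows that those pieces leave only finitely many large components
(Section~\ref{sec:crossings}). Rescaled at its own depth, any component of $T$
becomes a large component for one of finitely many such unions, which proves
Theorem~\ref{thm:shapes} (Section~\ref{sec:main-proof}).
Section~\ref{sec:structure} proves Theorem~\ref{thm:structure}, and
Section~\ref{sec:examples} constructs the tiles of
Theorem~\ref{thm:examples}.

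\section{Patches and stars}\label{sec:prelim}

Throughout this section $T\subset\R^d$ is a self-affine tile. Distances and
diameters are Euclidean. Since the maps contract a common norm, the largest
diameter of a piece of level $k$ tends to zero as $k\to\infty$. A
\emph{continuum} is a nonempty compact connected set.

\subsection{Interiors of patches}

We begin with some standard facts.

\begin{lemma}[Pieces of a tile]\label{lem:pieces}
\leavevmode
\begin{enumerate}
\item Every piece is the closure of its interior, and distinct words of the
same length give pieces with disjoint interiors.
\item Every nonempty open subset of $\interior T$ contains a piece.
\item $\sum_i|\det f_i|=1$ and $|\partial T|=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Each $f_i$ maps $\interior T$ into itself. Hence $\overline{\interior T}$
is a nonempty compact set that is mapped into itself by every $f_i$, and so it
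contains $T$. The second assertion follows by considering the first position
at which the two words differ.

(ii) Any point of the open set lies in pieces of arbitrarily small diameter.

(iii) The disjoint sets $f_i(\interior T)$ lie in $\interior T$, and the sets
$f_i(T)$ cover $T$. Comparing measures gives $\sum_i|\det f_i|\le1$ and
$\sum_i|\det f_i|\ge1$, respectively. By (ii) there is a word $w$ with
$T_w\subset\interior T$. A point of $\partial T\cap T_u$ lies in
$f_u(\partial T)$, so $\partial T$ is covered by the sets $f_u(\partial T)$
with $|u|=|w|$ and $u\ne w$. Thus
$|\partial T|\le(1-|\det f_w|)\,|\partial T|$, and $|\partial T|=0$.
\end{proof}

A \emph{patch} is a nonempty union of pieces of a common level. The next lemma
turns questions about the interior of a patch into questions about the
complement of another patch.

\begin{lemma}[Interiors as complements]\label{lem:complement}
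For every patch $P$ there are an invertible affine map $g$ and a patch $Q$ such
that every component of $\interior g(P)$ is a component of $\R^d\setminus Q$.
\end{lemma}

\begin{proof}
Write $P=\bigcup_{v\in V}T_v$, where $V$ is a set of words of length $k$.
Choose $w$ with $T_w\subset\interior T$, and put $g:=f_w$ and $P^*:=g(P)$. Let
$Q$ be the union of the pieces of level $|w|+k$ whose words are not of the form
$wv$ with $v\in V$. Then $T=P^*\cup Q$, and $Q\ne\varnothing$ because
$P^*\subset\interior T$. We claim that
\begin{equation}\label{eq:complement}
        \interior P^*=(\interior T)\setminus Q.
\end{equation}
The right-hand side is open and contained in $P^*$, which gives one inclusion.
For the other, suppose that $\interior P^*$ meets one of the pieces $T_{v'}$
that form $Q$. By Lemma~\ref{lem:pieces}(i), the open set
$\interior P^*\cap\interior T_{v'}$ is nonempty. It is covered by the finitely
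many closed sets $T_{wv}$, $v\in V$, so it meets the interior of one of them.
This contradicts Lemma~\ref{lem:pieces}(i) and proves \eqref{eq:complement}.

Let $G$ be a component of $\interior P^*$. It is open, connected and disjoint
from $Q$. Its boundary lies in $P^*\setminus\interior P^*$, which is contained
in $Q$ by \eqref{eq:complement} and the inclusion $P^*\subset\interior T$.
Hence $G$ is open and closed in $\R^d\setminus Q$, and is a component of that
set.
\end{proof}

\subsection{Normalized stars}

Assume now that $T$ is of finite type.

\begin{definition}[Star of a word]\label{def:star}
The \emph{star} and the \emph{normalized star} of a word $u$ are
\[
        P_u:=\bigcup\{T_v:\ |v|=|u|,\ T_v\cap T_u\ne\varnothing\},
        \qquad
        \widehat P_u:=f_u^{-1}(P_u).
\]
\end{definition}

Each $\widehat P_u$ is a union of sets $h(T)$ with $h\in\Nb$. Therefore only
finitely many normalized stars occur, and each is an affine image of a patch.
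Put $\Nb^2:=\{hh':h,h'\in\Nb\}$. The identity belongs to $\Nb$, so
$\Nb\subset\Nb^2$. We fix $\varepsilon>0$ such that any two disjoint members of
the finite family of compact sets
\begin{equation}\label{eq:epsilon}
        \{h(T_i):h\in\Nb,\ 1\le i\le N\}\ \cup\ \{h(T):h\in\Nb^2\}
\end{equation}
are at distance at least $\varepsilon$.

\section{Strip crossings and large components}\label{sec:crossings}

This is the only section whose arguments need the plane. It is classical, and
goes back to Schoenflies, that the complementary domains of a locally connected
plane continuum have diameters tending to zero; see
\cite[Chapter~VI]{Whyburn}. We prove a counting form of this fact that does not
require connectedness.

\begin{lemma}[Components crossing a strip]\label{lem:strip}
Let $a<b$, and let $Q\subset\R^2$ be a union of $n$ continua, each of diameter
less than $(b-a)/2$. At most $n+1$ components of $\R^2\setminus Q$ meet both
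of the lines $x=a$ and $x=b$.
\end{lemma}

\begin{proof}
Take $m$ distinct components that meet both lines, and let
$S:=(a,b)\times\R$. Each of them contains a simple polygonal arc that joins the
two lines and lies in $S$ except for its endpoints. By the Jordan curve
theorem, such an arc divides $S$ into a lower side and an upper side. The $m$
arcs are pairwise disjoint, so we can number them $\gamma_1,\ldots,\gamma_m$
in such a way that, for $j<l$, the set $\gamma_l\cap S$ and the upper side of
$\gamma_l$ lie on the upper side of $\gamma_j$.

Let $M$ be the line $x=(a+b)/2$, and fix $j<m$. Let $p'$ be the lowest point
of $M\cap\gamma_{j+1}$. It lies on the upper side of $\gamma_j$, so $M$ meets
$\gamma_j$ below $p'$. Let $p$ be the highest point of $M\cap\gamma_j$ below
$p'$. The open segment from $p$ to $p'$ lies on the upper side of $\gamma_j$
and on the lower side of $\gamma_{j+1}$. Its endpoints belong to different
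components of $\R^2\setminus Q$, so it contains a point $q_j\in Q$.

Let $L_j$ be one of the $n$ given continua that contains $q_j$. By the bound on
its diameter, $L_j\subset S$. It misses all the arcs, so it too lies on the
upper side of $\gamma_j$ and on the lower side of $\gamma_{j+1}$. The continua
$L_1,\ldots,L_{m-1}$ are therefore distinct, and $m-1\le n$.
\end{proof}

\begin{proposition}[Large components of a patch]\label{prop:large}
Let $T\subset\R^2$ be a self-affine tile with finitely many connected
components, let $P$ be the image of a patch under an invertible affine map, and
let $\delta>0$. Then $\R^2\setminus P$ and $\interior P$ each have only
finitely many components of diameter at least $\delta$.
\end{proposition}

\begin{proof}
The conclusion, for all $\delta>0$ together, is invariant under invertible
affine maps. We may thus assume that $P$ is a patch, and by
Lemma~\ref{lem:complement} it is enough to treat $\R^2\setminus P$.

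Put $\eta:=\delta/4$. Every piece is a finite union of continua. Subdividing
$P$ into pieces of a high level, we write it as a finite union of continua of
diameter less than $\eta/2$. If a component of $\R^2\setminus P$ has diameter
at least $\delta$, its projection to one of the coordinate axes is an interval
of length greater than $2\eta$. The component then meets both boundary lines of
a strip $j\eta\le x\le(j+1)\eta$ or $j\eta\le y\le(j+1)\eta$ with $j\in\Z$.
There is a single unbounded component, and the bounded ones lie in the convex
hull of $P$, so only finitely many strips have to be considered. By
Lemma~\ref{lem:strip}, each strip is crossed by finitely many components.
\end{proof}

\section{Proof of the finiteness theorem}\label{sec:main-proof}

Let $T$ be as in Theorem~\ref{thm:shapes}. Let $\Fam$ consist of all bounded
components of diameter at least $\varepsilon$ of the sets
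\begin{equation}\label{eq:family}
        \interior\widehat P_u
        \qquad\text{and}\qquad
        \R^2\setminus\widehat P_u,
\end{equation}
where $u$ ranges over all words and $\varepsilon$ is the constant fixed in
\eqref{eq:epsilon}. There are finitely many normalized stars, so $\Fam$ is
finite by Proposition~\ref{prop:large}.

Call a compact set $K\subset T$ \emph{local at level $k$} if any two pieces of
level $k$ that meet $K$ also meet each other.

\begin{lemma}[Rescaling at the last local level]\label{lem:depth}
Let $K\subset T$ be a compact set with more than one point. There is a largest
$k$ such that $K$ is local at level $k$. If $|u|=k$ and
$T_u\cap K\ne\varnothing$, then
\[
        K\subset P_u
        \qquad\text{and}\qquad
        \diam f_u^{-1}(K)\ge\varepsilon.
\]
\end{lemma}

\begin{proof}
The set $K$ is local at level $0$. It is not local at any level whose pieces
all have diameter less than $\frac12\diam K$. Hence $k$ exists. Every piece of
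level $k$ that meets $K$ meets $T_u$, and these pieces cover $K$, so
$K\subset P_u$.

Since $K$ is not local at level $k+1$, it meets two disjoint pieces $T_{vi}$
and $T_{v'j}$ with $|v|=|v'|=k$. The pieces $T_v$ and $T_{v'}$ meet $K$, and
hence meet $T_u$. Thus $h:=f_u^{-1}f_v$ and $h':=f_u^{-1}f_{v'}$ belong to
$\Nb$. The set $f_u^{-1}(K)$ meets the disjoint sets $h(T_i)$ and $h'(T_j)$,
which are at distance at least $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shapes}]
Let $C$ be an interior component. Apply Lemma~\ref{lem:depth} to
$K=\overline C$, and choose $u$ as in that lemma. Since $C$ is open and
contained in $P_u$, we have
\[
        C\subset\interior P_u\subset\interior T.
\]
As $C$ is a maximal connected subset of $\interior T$, it is a component of
$\interior P_u$. So $f_u^{-1}(C)$ is a component of $\interior\widehat P_u$ of
diameter at least $\varepsilon$, and it belongs to $\Fam$.

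Now let $C$ be a hole. Its boundary lies in $T$ and has more than one point.
Apply Lemma~\ref{lem:depth} to $K=\partial C$. The set $C$ is open, connected
and disjoint from $P_u$, and its boundary lies in $P_u$. It is therefore a
bounded component of $\R^2\setminus P_u$. Since
$\diam f_u^{-1}(C)\ge\diam f_u^{-1}(K)\ge\varepsilon$, again
$f_u^{-1}(C)\in\Fam$.
\end{proof}

Let $A$ be an expanding integer $2\times2$ matrix, and let $D\subset\Z^2$ have
$|\det A|$ elements. The attractor $T(A,D)$ of the maps
$x\mapsto A^{-1}(x+e)$, $e\in D$, is called an \emph{integral self-affine
tile} if it has positive area. In that case it has nonempty interior
\cite[Theorem~1.1]{LagariasWang}.

\begin{corollary}[Integral tiles]\label{cor:integral}
Let $T=T(A,D)$ be a connected integral self-affine tile in the plane. There are
finitely many domains $G_1,\ldots,G_r$ such that every interior component and
every hole of $T$ has the form
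\[
        A^{-k}(G_j+z),\qquad k\ge0,\quad z\in\Z^2,\quad 1\le j\le r.
\]
\end{corollary}

\begin{proof}
The areas of the first-level pieces add up to $|T|$, so their interiors are
disjoint. A word $u$ of length $k$ gives a map $f_u(x)=A^{-k}(x+z_u)$ with
$z_u\in\Z^2$. The neighbor maps are thus translations by integer vectors in the
bounded set $T-T$. Hence $T$ is of finite type, and Theorem~\ref{thm:shapes}
applies.
\end{proof}

Planar integral tiles with a consecutive collinear digit set
$D=\{0,v,\ldots,(|\det A|-1)v\}$ are connected \cite{KiratLau}. So the
corollary applies to the whole family studied in \cite{ALT}, of which the tile
of \cite{LoridantThuswaldner,BLT} is one member.

\begin{example}[The L\'evy dragon]\label{ex:levy}
The L\'evy dragon is the connected tile generated by
\[
        f_1(z)=\frac{iz}{1+i},\qquad f_2(z)=\frac{z+i}{1+i};
\]
see \cite{BKS}. By induction on $k=|u|$, we have
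$f_u(z)=(1+i)^{-k}(\zeta z+b)$ with $\zeta^4=1$ and $b\in\Z[i]$. A neighbor map
is therefore of the form $z\mapsto\zeta z+b$ with $\zeta^4=1$ and $b\in\Z[i]$,
and $b$ is bounded because the image of $T$ meets $T$. So the dragon is of
finite type. Theorem~\ref{thm:shapes} recovers the finiteness statement of
\cite{Alster}, though not the explicit description of the shapes given there.
\end{example}

\section{Internal structure of the components}\label{sec:structure}

We keep the hypotheses and notation of Section~\ref{sec:main-proof}.

\subsection{A graph-directed description}

For an open set $G\subset\interior T$ and a word $u$, put
\[
        G^u:=f_u^{-1}(G)\cap\interior T.
\]
Every $f_i$ maps $\interior T$ into itself, so $G^{ui}=(G^u)^i$.

\begin{proposition}[Finitely many traces]\label{prop:traces}
If $C$ is an interior component of $T$, then the family
$\mathcal G:=\{C^u:u\text{ a word}\}$ is finite.
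\end{proposition}

\begin{proof}
We may disregard finitely many words, and so assume that
$\diam P_u<\diam C$. Since $\interior P_u\subset\interior T$, the set
$C\cap\interior P_u$ is a union of components of $\interior P_u$. Let $G$ be
one of these components that meets $T_u$. We show that $f_u^{-1}(G)\in\Fam$.

The set $G$ is a nonempty open subset of the connected set $C$, and $G\ne C$
because its diameter is smaller. So there is a point $z\in C\cap\partial G$.
This point lies in $P_u$ and in $\interior T$, but not in $\interior P_u$. It
must then belong to a piece $T_v$ with $|v|=|u|$ and
$T_v\cap T_u=\varnothing$: otherwise a neighborhood of $z$ would lie in $T$ and
miss all such pieces, and would be contained in $P_u$. As $z\in P_u$, the piece
$T_v$ meets a piece of the same level that meets $T_u$. Hence
$h:=f_u^{-1}f_v$ belongs to $\Nb^2$. The closure of $f_u^{-1}(G)$ meets the
disjoint sets $T$ and $h(T)$, so its diameter is at least $\varepsilon$. Thus
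$f_u^{-1}(G)\in\Fam$.

The set $f_u(C^u)=C\cap\interior T_u$ is the union of the sets
$G\cap\interior T_u$ over all such $G$. Consequently $C^u$ is the intersection
of $\interior T$ with the union of a subfamily of $\Fam$. There are finitely
many sets of this form.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}\textup{(i)} and
\textup{(ii)}]
The finite family $\mathcal G$ contains $C$ and is closed under the operations
$G\mapsto G^i$. For $G\in\mathcal G$, the sets
$f_i(G^i)=G\cap\interior T_i$ are pairwise disjoint open subsets of $G$. By
Lemma~\ref{lem:pieces}(iii) their union has full measure in $G$, and so it is
dense in $G$. Therefore
\begin{equation}\label{eq:graph-directed}
        \overline G=\bigcup_{i:\,G^i\ne\varnothing}f_i\bigl(\overline{G^i}\bigr),
        \qquad
        |G|=\sum_{i=1}^N|\det f_i|\,|G^i|.
\end{equation}
The first identity is a graph-directed system in the sense of
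\cite{MauldinWilliams}, with one vertex for each nonempty $G\in\mathcal G$.
The sets $G$ themselves verify the open set condition. This proves (i).

For (ii), consider the following linear system in the unknowns $\phi(G)$, where
$G\in\mathcal G\cup\{\varnothing,\interior T\}$:
\begin{equation}\label{eq:area-system}
        \phi(\interior T)=1,\qquad
        \phi(\varnothing)=0,\qquad
        \phi(G)=\sum_{i=1}^N|\det f_i|\,\phi(G^i)
        \quad\text{for all other }G.
\end{equation}
By \eqref{eq:graph-directed} and $|\partial T|=0$, one solution is
$\phi(G)=|G|/|T|$. We claim that it is the only one. Let $\psi$ be the
difference of two solutions, and suppose that $|\psi|$ attains a positive
maximum at $G$. The weights $|\det f_i|$ are positive and add up to $1$, so
$\psi(G^i)=\psi(G)$ for every $i$. By induction, $\psi(G^u)=\psi(G)$ for every
word $u$. But $G$ is nonempty, so it contains a piece $T_u$ by
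Lemma~\ref{lem:pieces}(ii). Then $G^u=\interior T$, where $\psi$ vanishes. This
contradiction proves the claim. The unique solution of
\eqref{eq:area-system} lies in the field generated by the coefficients.
\end{proof}

For an integral tile all the weights equal $1/|\det A|$, so $|C|/|T|$ is
rational. The same holds for a planar rep-tile with $N$ pieces, where the
weights equal $1/N$.

\subsection{Counting by depth}

For a word $u$, let $V_u$ be the set of words $v$ with $|v|=|u|$ and
$T_v\cap P_u\ne\varnothing$. The \emph{type} of $u$ is
\[
        \tau(u):=\{f_u^{-1}f_v:v\in V_u\}\subset\Nb^2.
\]
There are finitely many types. The type determines $\widehat P_u$, as the union
of the sets $h(T)$, $h\in\tau(u)$, that meet $T$. Moreover $P_{ui}\subset P_u$,
so every word in $V_{ui}$ has the form $vj$ with $v\in V_u$. It follows that
$\tau(ui)$ depends only on $\tau(u)$ and $i$.

\begin{proof}[Proof of Theorem~\ref{thm:structure}\textup{(iii)}]
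By the proof of Theorem~\ref{thm:shapes}, a component of depth $k$ has the form
$f_u(G)$ with $|u|=k$ and $G\in\Fam$. Hence $\nu_k$ is finite. For a component
$C$ of depth $k$, let $n(C)$ be the number of pieces of level $k$ that meet
$\overline C$. For $|u|=k$ put
\[
        \omega(u):=\sum_C\frac1{n(C)},
\]
where the sum is over the components $C$ of depth $k$ with
$\overline C\cap T_u\ne\varnothing$. Then $\nu_k=\sum_{|u|=k}\omega(u)$.

We claim that the components in this sum are exactly the components $G$ of
$\interior P_u$ with the following properties:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\overline G$ meets $T_u$;
\item the pieces $T_v$, $v\in V_u$, that meet $\overline G$ pairwise intersect;
\item $\overline G$ meets two disjoint pieces $T_{vi}$ and $T_{v'j}$ with
$v,v'\in V_u$.
\end{enumerate}
A component in the sum has these properties by the proofs of
Lemma~\ref{lem:depth} and Theorem~\ref{thm:shapes}. Conversely, let $G$ have
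them. Since $\overline G\subset P_u$, every piece of level $k$ that meets
$\overline G$ is indexed by $V_u$. By (a) and (b), each such piece meets $T_u$.
So $T$ and $P_u$ coincide in a neighborhood of $\overline G$, and $G$ is an
interior component of $T$. Its closure is local at level $k$ by (b). By (c) it
is not local at level $k+1$, nor at any higher level, because two disjoint
pieces that meet $\overline G$ contain two disjoint pieces of each higher level
that meet $\overline G$. Thus $G$ has depth $k$, and the claim follows.

After applying $f_u^{-1}$, the conditions (a)--(c) and the number $n(G)$ are
expressed in terms of $\tau(u)$ alone. Hence $\omega(u)$ depends only on
$\tau(u)$. Let $m_k$ be the row vector that counts the words of length $k$ of
each type. Since $\tau(ui)$ is determined by $\tau(u)$ and $i$, we have
$m_{k+1}=m_kM$ for a fixed integer matrix $M$. Regarding $\omega$ as a column
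vector indexed by types, we obtain $\nu_k=m_0M^k\omega$. The Cayley--Hamilton
theorem gives the recurrence.
\end{proof}

\section{Tiles with infinitely many homeomorphism classes}\label{sec:examples}

Both examples are sets which, together with their mirror images, fill a cube.
Using two copies of a set to build a square is a familiar way of producing
rep-tiles \cite{Golomb}.

\subsection{Self-complementary patterns}

Let $q=2r+1\ge3$ and $\Sigma:=[-\frac12,\frac12]^d$. For
$c\in\{-r,\ldots,r\}^d$ put $s_c(x):=(x+c)/q$. The $q^d$ \emph{cells}
$s_c(\Sigma)$ subdivide $\Sigma$. Let $\rho$ be the reflection that changes the
sign of the first coordinate. Call $c$ \emph{central} if $c_1=0$, and note that
$s_c$ commutes with $\rho$ in that case.

Choose any set $\mathcal B^+$ of indices with $c_1>0$. Extend it to a set
$\mathcal B$ by adding $\rho(c)$ for every index $c\notin\mathcal B^+$ with
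$c_1>0$. Thus $\mathcal B$ contains exactly one of $c$ and $\rho(c)$ for each
noncentral $c$. Put
\begin{equation}\label{eq:pattern}
        B:=\bigcup_{c\in\mathcal B}s_c(\Sigma),
        \qquad
        B_k:=\bigcup_{z^1,\ldots,z^k\text{ central}}
              s_{z^1}\cdots s_{z^k}(B),
        \qquad
        F:=\Pi\cup\bigcup_{k\ge0}B_k,
\end{equation}
where $B_0=B$ and $\Pi:=\Sigma\cap\{x_1=0\}$.

\begin{lemma}[Rep-tiles from patterns]\label{lem:pattern}
The set $F$ is a rep-tile of finite type with $q^d$ pieces.
\end{lemma}

\begin{proof}
The sets $B_k$ and $\rho(B_k)$ are finite unions of cubes. They overlap in
measure zero, and their union is
\[
        \Sigma\cap\{q^{-k-1}/2\le|x_1|\le q^{-k}/2\}.
\]
Hence $F$ is compact with nonempty interior, $F\cup\rho(F)=\Sigma$, and
$F\cap\rho(F)$ has measure zero. It follows that
\[
        F=B\cup\bigcup_{z\text{ central}}s_z(F)
         =\bigcup_{c\in\mathcal B}\bigl(s_c(F)\cup s_c\rho(F)\bigr)
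          \cup\bigcup_{z\text{ central}}s_z(F).
\]
The last expression is a union of $2\,\#\mathcal B+q^{d-1}=q^d$ similar copies
of $F$ of ratio $1/q$, with pairwise disjoint interiors. A composition of $k$
of these similarities has the form $x\mapsto q^{-k}(\rho^ex+n)$ with
$e\in\{0,1\}$ and $n\in\Z^d$. The neighbor maps therefore have the form
$x\mapsto\rho^ex+n$ with $n\in\{-1,0,1\}^d$, and there are finitely many.
\end{proof}

\subsection{The two examples}

\begin{proof}[Proof of Theorem~\ref{thm:examples}\textup{(i)}]
Take $d=2$, $q=9$ and
\[
        \mathcal B^+:=\{c:1\le c_1\le3\}\setminus\{(2,0)\}.
\]
The column $c_1=4$ is absent from $\mathcal B$. So, for every $k\ge0$, the tile
$F$ misses the open strip
\[
        W_k:=\bigl\{\tfrac72\,9^{-k-1}<x_1<\tfrac92\,9^{-k-1}\bigr\}.
\]
Between $W_{k+1}$ and $W_k$ lies the rectangle
\[
        R_k:=\bigl[\tfrac12\,9^{-k-1},\tfrac72\,9^{-k-1}\bigr]
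             \times\bigl[-\tfrac12,\tfrac12\bigr].
\]
The set $F\cap R_k$ is obtained from $R_k$ by deleting $9^k$ open squares, the
images of the missing cell $(2,0)$. The closures of these squares are pairwise
disjoint and lie in $\interior R_k$. Let $C_k$ be the complement in
$\interior R_k$ of the closed squares. It is an open connected subset of $F$,
and every point of its boundary is a limit of points outside $F$. Hence $C_k$
is an interior component of $F$. It is an open disc with $9^k$ disjoint closed
discs removed, so its first Betti number is $9^k$.
\end{proof}

The closure of $C_k$ also has first Betti number $9^k$, so the closures fall
into infinitely many homeomorphism classes as well. The sets $C_k$ all have
diameter at least $1$. Thus it is the conclusion of
Proposition~\ref{prop:large} that fails for this disconnected tile.

\begin{proof}[Proof of Theorem~\ref{thm:examples}\textup{(ii)}]
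Take $d=3$, $q=7$ and
\[
        \mathcal B^+:=\{(1,0,0),(2,0,0),(3,0,0)\}
        \ \cup\ \{(2,c_2,c_3):|c_2|+|c_3|\ge2\}.
\]
The first part is a post in the $x_1$-direction. The second is a plate with a
cross-shaped opening, and the post passes through the middle of the opening.

We first show that $F$ is connected. Let $B^+$ and $B^-$ be the parts of $B$ in
the half-spaces $x_1>0$ and $x_1<0$. The set $B^+$ is connected, because the
plate is connected and the cells $(2,0,0)$ and $(2,1,1)$ share an edge. The set
$B^-$ consists of the layers $c_1=-1$ and $c_1=-3$, each without its middle
cell, together with the four cells $(-2,c_2,c_3)$ with $|c_2|+|c_3|=1$. These
four cells join the two layers, so $B^-$ is connected too.

Let $z$ be central. The four edges of the face of $s_z(\Sigma)$ in the plane
$x_1=-\frac1{14}$ belong to $B^-$, through its layer $c_1=-1$. They also belong
to $s_z(B^-)$, through the image of the layer $c_1=-3$. So $s_z(B^-)$ meets
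$B^-$. By induction, the union of the sets $s(B^-)$ is connected, where $s$
ranges over all finite compositions of maps $s_z$ with $z$ central, including
the identity. The closure of this union contains $\Pi$. Next, $B^+$ and
$s_0(B^+)$ share the point $(\frac1{14},0,0)$. For each $s$ as above, the set
$\bigcup_{j\ge0}s\,s_0^j(B^+)$ is therefore connected, and it accumulates at
$s(0)\in\Pi$. All the sets in \eqref{eq:pattern} thus lie in a single component
of $F$.

Now fix $k\ge0$, and let $\Omega_k$ be the square $(-\frac12,\frac12)^2$ with
$49^k$ closed crosses removed. Each cross is a union of five squares of side
$7^{-k-1}$, centered in one of the $49^k$ grid squares of side $7^{-k}$. Put
\[
        C_k:=\bigl(\tfrac32\,7^{-k-1},\tfrac52\,7^{-k-1}\bigr)\times\Omega_k.
\]
This is the interior of the union of the plates in $B_k\cap\{x_1>0\}$, so it is
an open connected subset of $F$. Each point of $\partial C_k$ lies on
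$\partial\Sigma$ or in the image, under a composition of $k$ central maps, of a
cell indexed by
\[
        (1,c_2,c_3)\text{ or }(3,c_2,c_3)\text{ with }(c_2,c_3)\ne(0,0),
        \qquad\text{or}\qquad
        (2,c_2,c_3)\text{ with }|c_2|+|c_3|=1.
\]
Here we use that the boundary of a cross is contained in its four outer
squares. None of these indices is in $\mathcal B$, so the interiors of the
image cubes are disjoint from $F$. Hence $\partial C_k$ misses $\interior F$,
and $C_k$ is an interior component. It is homotopy equivalent to $\Omega_k$,
whose first Betti number is $49^k$.
\end{proof}

\begin{remark}[Cases not covered]\label{rem:open}
Three points are left open. The proof of Theorem~\ref{thm:shapes} does not list
the shapes of a given tile. It says nothing about the shapes in connected
planar tiles that are not of finite type, although
Proposition~\ref{prop:large} holds for these tiles. Finally, the tiles of
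Theorem~\ref{thm:examples} use a reflection. We do not know whether a
disconnected planar tile $T(A,D)$, whose pieces are all translates of one
another, can have infinitely many homeomorphism classes of interior components.
\end{remark}

\end{document}
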